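# Notes on the 1/q² divergence of the exact exchange-correlation kernel in Coulomb insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The static exchange-correlation kernel $I_{xc}(q)$ of an insulator is widely believed to diverge as $1/q^2$ in the exact density functional theory. Mazin and Cohen objected that this had not been proved. Later derivations assume (a) that the interacting system screens like an insulator and (b) that two singular terms do not cancel. We prove the divergence for three-dimensional, electron-hole symmetric lattice insulators with the unscreened Coulomb interaction, with bounds uniform in wave vector and volume. It holds for any polarizable band structure of this class at strong coupling, and for a cubic crystal with narrow bands at every nonzero coupling. For that crystal we also find the coefficient to leading order in the hopping. The polarization term of Gonze, Ghosez and Godby is therefore nonzero in these systems, and every functional with a bounded kernel overestimates their dielectric constant.

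---

Three decades have passed since Gonze, Ghosez and Godby [1] argued that the exchange-correlation energy of an insulator depends on its macroscopic polarization. Mazin and Cohen [2] showed that, within a given approximation, the density-polarization formalism is a rewriting of the ordinary one, the new term being $q^2I_{xc}(q)$. Its presence in the exact theory thus depends on whether the exact kernel diverges as $1/q^2$, and they remarked that they knew of no proof that it does. Much has been learned since [3–7]. Ghosez *et al.* [4] found the divergence numerically in a one-dimensional model with a prescribed self-energy. Kim and Görling [7] derived the singular form of the kernel to first order in the interaction. For the full kernel, both papers argue that it is the difference of two inverse polarizabilities, each of order $1/q^2$.

Three things separate this argument from a proof. First, the interacting system must be shown to be a dielectric, uniformly in the volume, although the Coulomb potential is not summable. Second, one needs to know the exact Kohn-Sham (KS) system. Third, the two singularities must not cancel, which both papers state as an assumption. The purpose of these notes is to supply all three steps for a class of lattice insulators, without expanding in the interaction. We know of no earlier proof of the divergence for the full kernel with Coulomb forces.

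Consider a periodic cubic lattice of $N=L^3$ sites, $L\ge3$, with a valence orbital $a$ and a conduction orbital $b$ on each site. Let $\rho_x=n_{x\uparrow}+n_{x\downarrow}-2$ and $s_x=n_{x\uparrow}-n_{x\downarrow}$, where $n_{x\sigma}$ counts both orbitals. The Hamiltonian is

$$H=H_0+\tfrac12\rho\cdot V\rho,\qquad H_0=\sum_{xy\sigma}\Big[A_{xy}(b^\dagger_{x\sigma}b_{y\sigma}-a^\dagger_{x\sigma}a_{y\sigma})+B_{xy}(b^\dagger_{x\sigma}a_{y\sigma}+a^\dagger_{x\sigma}b_{y\sigma})\Big].\tag{1}$$

The matrices $A$ and $B$ are real, symmetric, translation invariant and of fixed range less than $L/2$. We require $A\ge m>0$. The interaction is real, has the symmetry of the lattice, and satisfies

$$V(q)\ge U>0,\qquad \hat q^2V(q)\le U',\qquad \hat q^2=\sum_{j=1}^3 4\sin^2(q_j/2).\tag{2}$$

The lattice Coulomb interaction $V(q)=4\pi e^2/\hat q^2$ qualifies, with $U=\pi e^2/3$ and $U'=4\pi e^2$. The value $V(0)$ does not affect neutral states and may be set equal to $U$. A Hubbard repulsion $\frac12U_H\sum_x\rho_x^2$ may be added.

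We use density functional theory for the site occupations [8], and take susceptibilities to be positive. Let $E(v)$ and $E_S(v)$ be the lowest energies, over all particle numbers, of $H+v\cdot\rho$ and $H+v\cdot s$. To second order,

$$E(v)=E_0-\tfrac12v\cdot\chi v,\qquad E_S(v)=E_0-\tfrac12v\cdot\chi_Sv .$$

We shall see that the ground state is nondegenerate and has uniform density. The exact KS Hamiltonian is then $H_0$ itself, with susceptibility $\chi_0$. The Hessians of the Hohenberg-Kohn functional and of its noninteracting counterpart are $1/\chi$ and $1/\chi_0$. Hence, for $q\ne0$,

$$I_{xc}=\frac1\Pi-\frac1{\chi_0},\qquad \frac1\Pi=\frac1\chi-V,\qquad \epsilon=1+V\Pi,\tag{3}$$

where $\Pi$ is the irreducible polarizability and $1/0$ is read as $+\infty$.

Let $X_{xy}$ be the part of $H_0$ that connects two distinct sites, and put $\kappa_{xy}=-\langle X_{xy}\rangle$. Put also $h_y=(A_{0y}^2+B_{0y}^2)^{1/2}$, $t_1=\sum_{y\ne0}h_y$ and $t_2=\sum_yh_y|y|^2$. The following statements hold for every $L$ and every $q\ne0$.

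(i) *For any interaction obeying (2), the ground state is nondegenerate, $\langle\rho_x\rangle=0$, and*

$$\Pi(q)\le\chi_S(q)\le\frac{f(q)}{4m^2},\qquad f(q)=\sum_{y\ne0}(1-\cos q\cdot y)\,\kappa_{0y}.\tag{4}$$

*In particular, $\epsilon(q)$ is bounded uniformly in $q$ and $L$.*

(ii) *One has $|\kappa_{0y}|\le64t_1h_y/U$, and therefore*

$$I_{xc}(q)\ge\frac{m^2U}{8t_1t_2\,q^2}-\frac1{\chi_0(q)}.\tag{5}$$

*If the bands are polarizable, $\chi_0(q)\ge c_0q^2$ at small $q$, then $I_{xc}$ diverges at least as $1/q^2$ whenever $U>8t_1t_2/(c_0m^2)$.*

The other three statements concern what we call the cubic crystal: $A=m$, and $B_{xy}=t>0$ for nearest neighbors and zero otherwise. Its bands are $\pm E_k=\pm(m^2+B_k^2)^{1/2}$, so the KS gap tends to $2m$ for large $L$.

(iii) *If $t\le m/250$, then at every interaction strength*

$$\Pi\le(1-\eta)\chi_0,\qquad I_{xc}(q)\ge\frac{\eta\,m^3}{t^2\hat q^2},\qquad \eta=\frac U{5m+40U}.\tag{6}$$

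(iv) *For all parameters, with $E_b=(m^2+36t^2)^{1/2}$ and a numerical constant $C$,*

$$\frac{m^2U}{96}-E_b^3\ \le\ t^2\hat q^2I_{xc}(q)\ \le\ C\,(m+t+U')^3.\tag{7}$$

(v) *Let $g=V_{xx}-V_{xy}$ for neighboring $x,y$. As $t\to0$,*

$$t^2\hat q^2I_{xc}(q)=(m+g/2)^3-m^3+O(t),\tag{8}$$

*where the error constant depends only on $m$, $U$ and $U'$. For the lattice Coulomb interaction, $g=\frac{2\pi}3e^2(1-1/N)$.*

The general tools we use are known. The matrix representation of states and the positivity argument for uniqueness are Lieb's [9]. The first inequality in (4) refines the Gaussian domination bound $\chi\le1/V$ of Kubo and Kishi [10], which builds on Ref. [11] and was extended by Miyao [12]. Its classical analogue is the mean-field bound for dipole gases reviewed in Ref. [13]. The gap estimate adapts the observation of Vafa and Witten [14] that a mass term controls fermion propagation in every gauge field.

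We begin with the representation. The substitution $a_{x\downarrow}\to b^\dagger_{x\downarrow}$, $b_{x\downarrow}\to-a^\dagger_{x\downarrow}$ leaves $H_0$ unchanged and sends $n_{x\downarrow}$ to $2-n_{x\downarrow}$. Let $\mathcal F$ be the Fock space of one spin species, of dimension $4^N$. On it, let $K$ be the one-spin part of $H_0$ and let $Q_x=n_x-1$. Both are real symmetric in the occupation basis. A state is then a matrix $W$ on $\mathcal F$, with the Hilbert-Schmidt norm, and

$$H_0W=KW+WK,\qquad \rho_xW=Q_xW-WQ_x,\qquad s_xW=Q_xW+WQ_x .$$

The left and right particle numbers of $W$ are $N_\uparrow$ and $2N-N_\downarrow$.

Divide an imaginary time $\beta$ into $p$ steps of length $\delta$. Let $\phi_1,\dots,\phi_p$ be independent Gaussian vectors with covariance $\delta V$, and write $\mathbb E$ for their average. For a real potential $u$ and real external charges $\zeta$, define

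$$T_u=\prod_{j=p}^{1}e^{-\delta(K+u\cdot Q)}e^{i\phi_j\cdot Q},\qquad H_\zeta=H_0+\tfrac12(\rho+\zeta)\cdot V(\rho+\zeta).$$

The Trotter formula gives

$$e^{-\beta(H+u\cdot s)}W=\lim_{p\to\infty}\mathbb E\,T_uWT_u^\dagger,\qquad e^{-\beta(H_\zeta+u\cdot\rho)}W=\lim_{p\to\infty}\mathbb E\,e^{i\zeta\cdot\sum_j\phi_j}\,T_uWT_{-u}^\dagger.\tag{9}$$

Since $\|T_u\|^2\le{\rm Tr}\,T_uT_u^\dagger$, the first formula with $W=1$ shows that

$$\limsup_{p\to\infty}\mathbb E\|T_u\|^2\le4^Ne^{-\beta E_S(u)}.\tag{10}$$

Apply the Schwarz inequality to the second formula, use $E_S(-u)=E_S(u)$, and let $\beta\to\infty$. The result is $H_\zeta+u\cdot\rho\ge E_S(u)$. Writing $v=u+V\zeta$ and completing the square, we obtain for all $u$ and $v$

$$E(v)\ge E_S(u)-\tfrac12(v-u)\cdot V^{-1}(v-u).\tag{11}$$

Next we need a gap. Up to a phase, $T_0$ is the second quantization of an invertible one-particle evolution. In this evolution a vector $\xi$ obeys $\dot\xi=-h\xi$, where $h$ is the one-particle matrix of $K$, and is periodically multiplied by the phases $e^{i\phi_{j,x}}$. Let $\Gamma$ be $+1$ on the $b$ orbitals and $-1$ on the $a$ orbitals. The phases conserve $\langle\xi,\Gamma\xi\rangle$, and $\Gamma h+h\Gamma=2(A\oplus A)$. Hence

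$$\frac d{d\tau}\langle\xi,\Gamma\xi\rangle\le-2m\|\xi\|^2\le-2m|\langle\xi,\Gamma\xi\rangle| .$$

If $\xi(0)$ has only $a$ components, this gives $\|\xi(\beta)\|\ge e^{m\beta}\|\xi(0)\|$. If $\xi(\beta)$ has only $b$ components, it gives $\|\xi(\beta)\|\le e^{-m\beta}\|\xi(0)\|$. By the min-max principle, $N$ singular values of the evolution are at least $e^{m\beta}$, and the other $N$ are at most $e^{-m\beta}$. The singular values of $T_0$ are products of subsets of these. The largest is therefore simple, and all others are at most $e^{-m\beta}\|T_0\|$, for every $\phi$.

Call a subspace of $\mathcal F$ invariant if $K$ and all $Q_x$ preserve it. The leading eigenvector of $T_0^\dagger T_0$ lies either in such a subspace or in its orthogonal complement. By continuity, the alternative is the same for all $\phi$. At $\phi=0$ this vector is the $N$-particle Fermi sea $\Phi$ of $K$. So the projector $P$ on an invariant subspace either fixes $\Phi$, or annihilates it and satisfies $\|T_0P\|\le e^{-m\beta}\|T_0\|$. Equations (9) and (10) now imply

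$$H\ge E_0+km\quad\text{on the states } W=P_1WP_2,\tag{12}$$

where $k$ is the number of the two invariant projectors $P_1,P_2$ that annihilate $\Phi$.

Take for $P_1,P_2$ the particle-number projectors. States with $(N_\uparrow,N_\downarrow)\neq(N,N)$ lie at least $m$ above $E_0$, and those with $(N+1,N-1)$ at least $2m$ above it. By spin-rotation invariance, $H-E_0\ge m$ on all states of nonzero total spin, and $H-E_0\ge2m$ on spin-one states of $2N$ electrons.

Uniqueness also follows from (12). The ground space is closed under $W\to W^\dagger$. If a Hermitian $W=W_+-W_-$ is a ground state, so is $|W|=W_++W_-$, because ${\rm Tr}\,W_+T_0W_-T_0^\dagger\ge0$ in (9). Thus $W_\pm$ are ground states or zero.

Let $W\ge0$ be a ground state and let $W\xi=0$. Then

$$0=\langle\xi,(HW)\xi\rangle=-\sum_{xy}V_{xy}\langle Q_x\xi,WQ_y\xi\rangle .$$

As $V>0$, this forces $WQ_x\xi=0$ for all $x$. The equation $(HW)\xi=0$ then reduces to $WK\xi=0$. So the support of $W$ is invariant, and by (12) it contains $\Phi$. Since $W_+$ and $W_-$ have orthogonal supports, one of them vanishes. There is consequently no traceless Hermitian ground state, and the ground state $\Psi$ is unique. It is a singlet, and translation invariance gives $\langle\rho_x\rangle=0$.

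From now on, $v$ is a real plane wave of wave vector $q$ with $\sum_xv_x^2=1$. Expanding (11) to second order, with $u=v/(1+V\chi_S)$, gives $\chi\le\chi_S/(1+V\chi_S)$. This is the inequality $\Pi\le\chi_S$. The vector $(v\cdot s)\Psi$ has spin one, so its excitation energies are at least $2m$. The spectral formula for $\chi_S$ gives

$$4m^2\chi_S\le\langle[v\cdot s,[H,v\cdot s]]\rangle=f(q).$$

Since $\|X_{0y}\|=4h_y$, we have $|f(q)|\le2t_2q^2$, and (i) is proved. For the cubic crystal, $f=\kappa\hat q^2$, where $\kappa$ refers to one bond. With the Coulomb interaction, (4) then reads $\epsilon\le1+4\pi e^2\kappa/(2m)^2$. This is Penn's formula [15] as an inequality. It involves the KS gap, whereas the sum-rule inequalities of Ref. [16] involve the true one.

For (ii) we use an elementary estimate. If $P$ is a projector and $PXP=0$, then in any normalized state $\psi$

$$|\langle\psi,X\psi\rangle|\le2\|X\|\,\|(1-P)\psi\|.\tag{13}$$

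With $P$ projecting on $\rho_0=0$, this gives $|\kappa_{0y}|\le8h_y\sigma$, where $\sigma^2=\langle\rho_0^2\rangle$. The ground state of the on-site part of $H_0$ has $\rho=0$ and no hopping energy. Using it as a trial state, we find

$$\tfrac12U\sigma^2\le\tfrac1{2N}\langle\rho\cdot V\rho\rangle\le\tfrac12\sum_{y\neq0}\kappa_{0y}\le4t_1\sigma .$$

Hence $\sigma\le8t_1/U$, and (ii) follows from (3) and (4).

For the cubic crystal this gives $\kappa\le384t^2/U$. Without interaction the bond energy is $\frac2{3N}\sum_kB_k^2/E_k$, which lies between $4t^2/E_b$ and $4t^2/m$. The particle-hole energies lie between $2m$ and $2E_b$. Therefore

$$t^2\hat q^2/E_b^3\le\chi_0\le t^2\hat q^2/m^3,\tag{14}$$

and the lower bound in (7) follows.

To reach arbitrarily weak coupling, we must compare $\chi_S$ with $\chi_0$ in such a way that the error terms also vanish with the interaction. We do so by expanding in the hopping at fixed $\phi$.

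Let $\Omega\in\mathcal F$ be the state with all $a$ orbitals filled and all $b$ orbitals empty, and let $\Omega_2=|\Omega\rangle\langle\Omega|$ be the corresponding state of both spins. Since $\langle\Omega,\Phi\rangle\ne0$ and $\Phi$ lies in the support of the positive matrix representing $\Psi$, we have $\langle\Omega_2,\Psi\rangle\neq0$. Put

$$Z(\lambda)=\mathbb E\,e^{F(\lambda)},\qquad F(\lambda)=\log|\langle\Omega,T_{\lambda v}\Omega\rangle|^2 .$$

By (9), $\beta^{-1}\log Z\to-E_S(\lambda v)$ when first $p$ and then $\beta$ tend to infinity at fixed $L$. We write "lim" for this double limit. It commutes with derivatives in $\lambda$ and $t$, because the matrices are finite and analytic in these parameters, and the ground state is isolated.

Let $\theta_x(\tau)$ be the sum of the $\phi_{j,x}$ applied before time $\tau$. The Dyson series and Wick's theorem give

$$F(\lambda)=2m\beta N+2\sum_{n\ge1}\frac{(-1)^{n-1}}n\,t^{2n}\sum_{x_1\dots x_{2n}}\int d^{2n}\tau\;e^{-m\ell-\lambda\gamma}\cos\vartheta .\tag{15}$$

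The sum runs over closed nearest-neighbor walks. The times lie in $[0,\beta]$ and alternate, $\tau_1<\tau_2>\tau_3<\dots<\tau_{2n}>\tau_{2n+1}=\tau_1$. Between $\tau_j$ and $\tau_{j+1}$ the loop stays at $x_j$, as an electron for odd $j$ and as a hole for even $j$. Its total duration is $\ell=\sum_j|\tau_{j+1}-\tau_j|$. After summation by parts, the potential and the phase accumulated along it are

$$\gamma=\sum_{j=2}^{2n}(v_{x_{j-1}}-v_{x_j})(\tau_j-\tau_1),\qquad \vartheta=\sum_{j=2}^{2n}\vartheta_j,\qquad \vartheta_j=\big[\theta_{x_{j-1}}-\theta_{x_j}\big]_{\tau_1}^{\tau_j}.$$

Note that $|\tau_j-\tau_1|\le\ell/2$. With $\tau_1$ fixed and the other times extended to the real line,

$$\int e^{-m\ell}=\int\frac{d\omega}{2\pi}\frac1{(m^2+\omega^2)^{n}}=c_nm^{1-2n},\qquad c_n\le\tfrac14\quad(n\ge2).\tag{16}$$

So (15) converges absolutely and uniformly in $\phi$ for $6t<m$ and small $\lambda$.

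Reversing a loop changes the signs of both $\gamma$ and $\vartheta$, so that $F'(0)=0$. Let $\langle\cdot\rangle_\phi$ be the average with the *positive* weight $e^{F(0)}/Z(0)$. Then $\chi_S=\lim\beta^{-1}\langle F''(0)\rangle_\phi$. The same expression at $\phi=0$ gives $\chi_0$. Subtracting,

$$\chi_0-\chi_S=\lim\frac2\beta\sum_{n\ge1}\frac{(-1)^{n-1}}n\,t^{2n}\sum_{x_1\dots x_{2n}}\int d^{2n}\tau\;e^{-m\ell}\gamma^2\,\langle1-\cos\vartheta\rangle_\phi .\tag{17}$$

The factor $e^{i\vartheta_j}$ inserts the external charges $\zeta=\pm(\delta_{x_{j-1}}-\delta_{x_j})$ during a time $\tau=|\tau_j-\tau_1|$. At fixed $\tau_1/\beta\in(0,1)$ its average therefore tends to

$$w(\tau)=\langle\Psi,e^{-\tau(H_\zeta-E_0)}\Psi\rangle .$$

By cubic symmetry, $w$ is the same for all bonds and both signs.

This pair of charges costs a definite energy. Apply (13) to $s_x$, which has norm 2 and no matrix elements between singlets. Since $H-E_0\ge m$ outside the singlet space,

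$$E_S(\lambda\delta_x)\ge E_0+\min_{r\ge0}\,(mr^2-4|\lambda|r)=E_0-4\lambda^2/m .$$

Now take $\zeta=\delta_x-\delta_y$, and use (11) with $V\zeta$ in place of $v$ and with $u=\lambda\delta_x$. We get

$$H_\zeta-E_0\ \ge\ \max_\lambda\Big(\lambda-\frac{4\lambda^2}m-\frac{\lambda^2}{2U}\Big)=m\alpha,\qquad \alpha=\frac U{2m+16U}\le\frac1{16}.$$

Thus $d(\tau)=1-w(\tau)$ is increasing and concave, with $d(0)=0$. Writing $d_*=d(1/m)$, we have

$$d_*\ge1-e^{-\alpha}\ge\tfrac{31}{32}\alpha,\qquad d(\tau)\le(1+m\tau)\,d_* .\tag{18}$$

We can now estimate (17), passing to the limit by dominated convergence. The term $n=1$ equals

$$4t^2\hat q^2\int_0^\infty\tau^2e^{-2m\tau}d(\tau)\,d\tau\ \ge\ 5e^{-2}\,\frac{d_*t^2\hat q^2}{m^3},$$

where only $\tau\ge1/m$ was kept.

For $n\ge2$, we use $1-\cos\vartheta\le(2n-1)\sum_j(1-\cos\vartheta_j)$. By (18), the limiting average of the right side is at most $(2n-1)^2(1+m\ell/2)d_*$. The Schwarz inequality, with the requirement that the walk be closed dropped, gives

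$$\sum_{x_1\dots x_{2n}}\gamma^2\le(2n-1)^2\,\frac{\ell^2}4\cdot2\hat q^2\,6^{2n-2}.$$

Differentiating (16) with respect to $m$ gives

$$\int\ell^2(1+m\ell/2)\,e^{-m\ell}=c_n\,n(2n-1)(2n+3)\,m^{-2n-1}.$$

The $n$th term of (17) is therefore at most, in absolute value,

$$\tfrac14(2n-1)^5(2n+3)\Big(\frac{6t}m\Big)^{2n-2}\,\frac{d_*t^2\hat q^2}{m^3}.$$

For $t\le m/250$, the prefactor is below $0.245$ at $n=2$ and decreases by a factor of more than 100 at each further step. The prefactors sum to less than $0.25$, while $5e^{-2}>0.67$. Using (18) and (14),

$$\chi_0-\chi_S\ \ge\ 0.42\,d_*\,\frac{t^2\hat q^2}{m^3}\ \ge\ \tfrac25\alpha\chi_0=\eta\chi_0 .$$

Together with $\Pi\le\chi_S$, this gives $\Pi\le(1-\eta)\chi_0$ and $I_{xc}\ge\eta/\chi_0$. By (14), this proves (iii).

It remains to show that the divergence is no stronger than $1/q^2$, and to find its coefficient. Both require a lower bound on $\chi$. Let $J=i[v\cdot\rho,H]$ and $\mu=\langle[J,[H,J]]\rangle$. The quantities $\chi$, $f$ and $\mu$ are twice the moments of order $-1$, $1$ and $3$ of the excitation spectrum of $(v\cdot\rho)\Psi$. By the Schwarz inequality,

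$$\Pi\ge\chi\ge\kappa^2\hat q^4/\mu .\tag{19}$$

Label the bonds by $r$, let $\nabla$ be the lattice gradient, and note that $(\nabla v)_r^2\le2\hat q^2/N$. We have $J=\sum_r(\nabla v)_rj_r$, where the bond current $j_r$ has norm $4t$. Also $i[J,\rho]=\nabla^*Y$, with $Y_r=(\nabla v)_rX_r$. Put $Y'_r=i[J,Y_r]$ and $\mathcal V=\nabla V\nabla^*$. The long range of the interaction enters only through $0\le\mathcal V\le U'$, which follows from (2). Direct calculation gives

$$\mu=\langle[J,[H_0,J]]\rangle+\langle Y\cdot\mathcal VY\rangle+{\rm Re}\,\langle\rho\cdot V\nabla^*Y'\rangle .\tag{20}$$

Let $\nu$ be the mean number of conduction electrons plus holes per site. Comparison with $\Omega_2$ shows that

$$m\nu+\tfrac1{2N}\langle\rho\cdot V\rho\rangle-3\kappa=(E_0+2mN)/N\le0.\tag{21}$$

In what follows, $C$ denotes various numerical constants. The first term of (20) is a sum of $O(N)$ local terms and is at most $C(m+t)t^2\hat q^2$. The second is at most $16U't^2\hat q^2$. For the third, $\|Y'_r\|\le Ct^2\hat q^2/N$, so the Schwarz inequality and (21) bound it by $Ct^2\hat q^2(\kappa U')^{1/2}$. Since $\kappa\le4t$, we obtain $\mu\le C\Lambda t^2\hat q^2$, with $\Lambda=m+t+U'$.

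To bound $\kappa$ from below, choose at least $N/3$ disjoint bonds $(x,y)$ and use the trial state

$$\prod_{(x,y)}(\cos\varphi-\sin\varphi\;b^\dagger_{x\uparrow}a_{y\uparrow})\,\Omega_2 .$$

In each of its components, $\rho$ is $\nabla^*$ of a bond field of modulus one on the excited bonds and zero elsewhere. The interaction energy is thus at most $U'/2$ per excited bond. Relative to $-2mN$, the energy per chosen bond is at most $(2m+U'/2)\sin^2\varphi-t\sin2\varphi$, whose minimum is below $-t^2/(2\Lambda)$. By (21), $\kappa\ge t^2/(18\Lambda)$. Then (19) gives $I_{xc}\le1/\Pi\le C\Lambda^3/(t^2\hat q^2)$, which completes (iv).

For (v), all error constants depend only on $m$, $U$ and $U'$. By (ii) and (21), $\kappa$ and $\nu$ are $O(t^2)$. The spectral measure of $H_\zeta-E_0$ in $\Psi$ lives on the positive axis. Its mean is $\frac12\zeta\cdot V\zeta=g$, and its variance is $\|(V\zeta)\cdot\rho\,\Psi\|^2$. For each plane wave, the Schwarz inequality and (4) give

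$$\|v\cdot\rho\,\Psi\|^2\le\tfrac12(f\chi)^{1/2}\le\kappa\hat q^2/4m .$$

Summing over the Fourier components of $V\zeta$ bounds the variance by $\kappa U'^2/4m$. Taylor's formula then gives $w(\tau)=e^{-g\tau}+O(\tau^2t^2)$. Keep the term $n=1$ of (15), bound the others by (16), and use $3N\kappa=-t\,\partial_tE_0$. This yields

$$\chi_S=\frac{8t^2\hat q^2}{(2m+g)^3}+O(t^4\hat q^2),\qquad \kappa=\frac{8t^2}{2m+g}+O(t^4).\tag{22}$$

We claim that $\Psi$ may be replaced by $\Omega_2$ in (20) with an error $O(t^3\hat q^2)$. For a local operator, the replacement changes the expectation value by at most $C\sqrt\nu$ times its norm. This settles the first term. The third term is already $O(t^3\hat q^2)$, and it vanishes in $\Omega_2$.

In the second term, split $Y_r=Y_r^++Y_r^-$ into the parts that create and annihilate a pair, and move $Y^-$ to the right. The commutators are local and $|\mathcal V_{rr'}|\le U'$, so they are treated like the first term. The remaining products vanish in $\Omega_2$. In $\Psi$ they are at most $CU't^2\hat q^2\sqrt\nu$, by the Schwarz inequality and $\sum_r\|Y^-_r\Psi\|^2\le Ct^2\hat q^2\nu$. This proves the claim.

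The vector $J\Omega_2$ has squared norm $4t^2\hat q^2$. It consists of neighboring electron-hole pairs, each of energy $2m+g$ in the absence of hopping. Hence

$$\mu=8(2m+g)t^2\hat q^2+O(t^3\hat q^2).$$

With (22), the lower bound (19) now agrees with the upper bound $\Pi\le\chi_S$:

$$\Pi=\frac{t^2\hat q^2}{(m+g/2)^3}\,[1+O(t)].$$

Together with (14), this proves (8). The value of $g$ follows from $g=\frac1{6N}\sum_q\hat q^2V(q)$.

Let us return to the functional of Gonze *et al.* With one site per cell the periodic density is constant, and a long-wave density change is $\delta n=-\nabla\cdot\mathbf P$. For longitudinal $\mathbf P$, the second variation of the exchange-correlation energy is $\frac12\sum_q\hat q^2I_{xc}(q)|\mathbf P_q|^2$. This is the identification made in Ref. [2]. In the regimes covered by (6) and (7), its coefficient is bounded away from both zero and infinity. The bounds hold at every nonzero $q$, so they are independent of the $\delta(q)$ term due to the derivative discontinuity. We make no statement about transverse polarization, for which the situation is different [6].

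The ratio of the field acting on the KS electrons to the true macroscopic field is $\Pi/\chi_0$. The exchange-correlation field therefore opposes the macroscopic one. Any translation-invariant approximation with a bounded kernel, such as a local or gradient-corrected one, has the same KS bands at uniform density and predicts $\epsilon-1\simeq V\chi_0$ at small $q$. The exact value is smaller by the factor $\Pi/\chi_0$. For the cubic crystal this factor is at most $1-\eta$ for narrow bands, tends to $(1+g/2m)^{-3}$ as $t\to0$, and is at most $96E_b^3/(m^2U)$ in general. Rewriting such an approximation in terms of $\mathbf P$ cannot remove the error, as Mazin and Cohen said. An accurate functional must contain the polarization dependence, as Gonze *et al.* said.

Several questions remain open. Our constants are far from optimal, and we have not proved the divergence for wide bands at weak or intermediate coupling. We have bounded $\hat q^2I_{xc}$ and found its leading term, but have not shown that it converges as $L\to\infty$ and $q\to0$. Finally, the positivity of the auxiliary-field weight comes from electron-hole symmetry. Crystals without it, and in particular those described by the continuum Schrödinger equation, will require a further idea.
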